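\documentclass[a4paper,runningheads]{llncs}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\renewenvironment{proof}
{{\em Proof.\ }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{The Exact Ulam Decomposition Number of Large Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Ulam decomposition number $U_k(n)$ is the least $r$ such that any $k$ graphs with $n$ vertices and equally many edges can be cut into the same collection of at most $r$ subgraphs. In this note we determine it for all sufficiently large $n$ and all $k\geq 2$. We prove that $U_2(n)=\lfloor (2n-1)/3\rfloor$ and that $U_k(n)=\lfloor (3n-1-\sqrt{n-1})/4\rfloor$ for $k\geq 3$. For large $n$, this settles the graph case of a problem of Chung, Erd\H{o}s, and Graham.
\end{abstract}

\section{Introduction}\label{se:introduction}

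An {\em $(n,e)$-family} is a set of simple graphs, each with $n$ vertices and $e$ edges. A {\em $U$-decomposition} of such a family ${\cal F}=\{G_1,\dots,G_k\}$ into $r$ {\em parts} consists of partitions $E(G_i)=E_{i,1}\cup\dots\cup E_{i,r}$ such that, for every $j$, the edge sets $E_{1,j},\dots,E_{k,j}$ form isomorphic graphs (isolated vertices are ignored). Single edges always give a $U$-decomposition. The least possible number of parts, denoted by $U({\cal F})$, was suggested by Ulam as a measure of how different the graphs are. The {\em Ulam decomposition number} $U_k(n)$ is the maximum of $U({\cal F})$ over all $e$ and all $(n,e)$-families of at most $k$ graphs.

The study of this number began in 1979, when Chung, Erd\H{o}s, Graham, Ulam, and Yao~\cite{ceguy} proved that $U_2(n)=\frac{2n}{3}+o(n)$. Chung, Erd\H{o}s, and Graham then showed that $U_k(n)=\frac{3n}{4}+o(n)$ for every fixed $k\geq 3$~\cite{ceg81}. They also studied the family of all graphs with $n$ vertices and $e$ edges~\cite{ceg84} and the analogous question for uniform hypergraphs~\cite{ceg82}; see~\cite{graham} for the history. Determining these numbers is one of the problems of Erd\H{o}s collected by Chung and Graham~\cite{cg}. For graphs, the best bounds we know of are the ones recorded there:
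\[
U_2(n)=\frac{2n}{3}+O(1)\qquad\mbox{and}\qquad \frac{3n}{4}-\sqrt{n-1}<U_k(n)<\frac{3n}{4}+c_k\quad\mbox{for $k\geq 3$},
\]
where $c_k$ is a constant.\footnote{The online version of~\cite{cg} states the lower bound for two graphs as $U_2(n)>\frac{2n}{3}-\frac13$. By Theorem~\ref{th:main}, this has to be read as a non-strict inequality, rounded down.} We close both gaps.

\begin{theorem}\label{th:main}
There is an absolute constant $n_0$ such that, for all $n\geq n_0$ and all $k\geq 3$,
\[
U_2(n)=\left\lfloor\frac{2n-1}{3}\right\rfloor
\qquad\mbox{and}\qquad
U_k(n)=\left\lfloor\frac{3n-1-\sqrt{n-1}}{4}\right\rfloor .
\]
\end{theorem}

Since $n_0$ does not depend on $k$, no family needs more parts than the worst family of three graphs.

\section{Proof of the Main Result}\label{se:proof}

Throughout this section $n$ is sufficiently large, and no implicit constant depends on the family or on its size. We write $\Delta(G)$ for the maximum degree of a graph $G$. Set
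\[
t=\left\lfloor\frac n3\right\rfloor,\qquad p=\left\lceil\frac{n-3+\sqrt{n-1}}{4}\right\rceil,\qquad r_2=n-1-t,\qquad r_3=n-1-p .
\]
Then $r_2$ and $r_3$ are the two values in Theorem~\ref{th:main}.

The lower bounds come from graphs with $n-1$ edges. For the upper bounds, we give exact arguments when $e$ is at most a small multiple of $n$ (Lemmata~\ref{le:sparse-many} and~\ref{le:sparse-two}). We then show that all denser families need linearly fewer parts than the theorem allows (Lemmata~\ref{le:middle} and~\ref{le:dense}), so that error terms do no harm there.

A {\em cherry} is a path with two edges. Let $c(G)$ be the maximum number of edge-disjoint cherries in $G$, and call a component of $G$ {\em odd} if it has an odd number of edges. Kotzig~\cite{kotzig} proved that a connected graph with an even number of edges decomposes into cherries. From an odd component we can first delete an edge of a cycle or a pendant edge. Hence, if $G$ has $e$ edges and $q$ odd components, then
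\begin{equation}\label{eq:kotzig}
c(G)=\frac{e-q}{2}.
\end{equation}
The square root in Theorem~\ref{th:main} comes from the next lemma.

\begin{lemma}\label{le:cherries}
The minimum of $c(G)$ over all graphs $G$ with $n$ vertices and $n-1$ edges is $p$.
\end{lemma}

\begin{proof}
Let $G$ have $q$ odd components. If $q=0$, then $c(G)=\frac{n-1}{2}\geq p$. Otherwise, $V(G)$ splits into $q$ sets, each of size at least two, with no edges between them. Let $s=n-2q+2\geq 2$. By convexity,
\begin{equation}\label{eq:convex}
n-1\leq\binom s2+q-1 .
\end{equation}
As $q-1=\frac{n-s}{2}$, this inequality is equivalent to $(s-1)^2\geq n-1$, that is, to $q\leq \frac12(n+1-\sqrt{n-1})$. Now~(\ref{eq:kotzig}) gives $c(G)\geq p$.

Conversely, $q=n-1-2p$ is positive and satisfies this bound, and hence~(\ref{eq:convex}). Thus $s-1\leq n-q\leq\binom s2$, so there is a connected graph with $s$ vertices and $n-q=2p+1$ edges. Adding $q-1$ isolated edges to it gives a graph $G$ with $n$ vertices, $n-1$ edges, and $c(G)=p$.
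\end{proof}

The examples for the lower bounds are essentially those of~\cite{ceguy,ceg81}, with the parameters chosen optimally.

\begin{lemma}\label{le:lower}
We have $U_2(n)\geq r_2$ and $U_3(n)\geq r_3$.
\end{lemma}

\begin{proof}
Let $S$ be the star $K_{1,n-1}$. Let $T$ be obtained from $t$ disjoint triangles by deleting an edge, adding an isolated vertex, or adding an isolated edge, according as $n\equiv 0$, $1$, or $2 \pmod 3$. Both graphs have $n$ vertices and $n-1$ edges, and $c(T)=t$. A common subgraph of $S$ and $T$ is a star of maximum degree at most two, so it is an edge or a cherry. Therefore a family containing $S$ and $T$ needs at least $n-1-c(G)$ parts, for each of its members $G$. Apply this to $\{S,T\}$ with $G=T$, and to $\{S,T,G\}$ with $G$ attaining the minimum in Lemma~\ref{le:cherries}.
\end{proof}

We turn to the upper bounds. Deleting a copy of one and the same graph from every member of a family costs one part. For sparse families we delete stars in this way, and cut what remains into matchings.

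\begin{lemma}\label{le:matchings}
Let ${\cal F}$ be an $(n,e)$-family and let $L$ be a positive integer. If every member of ${\cal F}$ has maximum degree at most $L$ and at most two vertices of degree $L$, then $U({\cal F})\leq L$.
\end{lemma}

\begin{proof}
Vizing~\cite{vizing64,vizing65} proved that a graph of maximum degree $\Delta$ has a proper edge-coloring with $\Delta+1$ colors, and that $\Delta$ colors suffice if at most two vertices have degree $\Delta$. So each member of ${\cal F}$ splits into $L$ matchings, possibly empty. If two of them differ in size by at least two, their union has a path component with more edges from the larger one. Exchanging the two colors on this path decreases the sum of the squared sizes. We may thus assume that the sizes differ by at most one, and then they are determined by $e$ and $L$.
\end{proof}

\begin{lemma}\label{le:sparse-many}
Every $(n,e)$-family ${\cal F}$ with $e\leq 1.4n$ satisfies $U({\cal F})\leq r_3$.
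\end{lemma}

\begin{proof}
If $e\leq r_3$, use single edges. Suppose that $r_3<e\leq n-1$. Add $n-1-e$ edges to a member $G$ of ${\cal F}$ and apply Lemma~\ref{le:cherries}. Each added edge lies in at most one of the cherries obtained, so $c(G)\geq p-(n-1-e)=e-r_3$. Thus every member splits into $e-r_3$ cherries and $2r_3-e$ single edges, which are $r_3$ parts.

Now suppose that $n\leq e\leq 1.4n$, and let $L=n-1-2p=\frac n2-O(\sqrt n)$. As $p+L=r_3$, it suffices to delete exactly $p$ edge-disjoint cherries from each $G\in{\cal F}$ so that Lemma~\ref{le:matchings} applies. At most two vertices of $G$ have degree at least $L$, since $3L-3>e$. Hence we only need to bring the maximum degree down to at most $L$. If $\Delta(G)\leq L$, we delete any $p$ edge-disjoint cherries; these exist by Lemma~\ref{le:cherries}.

Otherwise, for each vertex $v$ of degree greater than $L$, delete $\lceil(\deg(v)-L)/2\rceil$ cherries centered at $v$. If there are two such vertices, avoid the edge between them. With one such vertex, we use at most $(n-1-L)/2=p$ cherries. With two, their degrees sum to at most $e+1$, so we use at most $(e+3-2L)/2\leq 0.2n+O(\sqrt n)\leq p$ cherries.

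The remaining graph has a vertex of degree at least $L-1$, and so it has at most $1+\frac{n-L}{2}$ odd components. By~(\ref{eq:kotzig}), the deleted cherries extend to a set of at least
\[
\frac12\left(e-1-\frac{n-L}{2}\right)\geq\frac{3n}{8}-O(\sqrt n)\geq p
\]
edge-disjoint cherries of $G$. We can therefore continue until exactly $p$ have been deleted.
\end{proof}

Cherries alone cannot give the bound $r_2$, because $p<t$. For two graphs we delete the largest common star instead.

\begin{lemma}\label{le:sparse-two}
Any two graphs $G$ and $H$ with $n$ vertices and $e\leq 1.6n$ edges satisfy $U(\{G,H\})\leq r_2$.
\end{lemma}

\begin{proof}
We proceed in rounds. Let $s$ be the smaller of the two current maximum degrees. If $s\leq 1$, or if $t$ rounds have been performed, we stop. Otherwise, in each graph we choose a vertex of maximum degree, called the {\em center} of the round, and delete $s$ edges incident to it. Let $\tau\leq t$ be the number of rounds, let $G'$ and $H'$ be the final graphs, and let $e'$ be their number of edges. Set $L=r_2-\tau\geq \frac n3-1$.

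Suppose, for a contradiction, that $U(\{G',H'\})>L$. Then $e'\geq L+1$, and one of the two graphs, say $G'$, violates the hypothesis of Lemma~\ref{le:matchings}. In particular, $\Delta(G')\geq L$.

Call a round {\em large} if $s\geq n/100$, and {\em small} otherwise. As $s$ never increases, the large rounds come first. Let $j\leq 160$ be their number, and let $\sigma=\tau-j$ be the number of small rounds. In a small round we have $s<L$, so $s$ is the current maximum degree of $H$, and the center in $H$ becomes isolated.

First, we show that
\begin{equation}\label{eq:rounds}
\sigma\geq t-2j .
\end{equation}
This is clear if $\tau=t$. If $\tau<t$, then $H'$ is a matching together with at least $\tau-j$ isolated vertices. Hence $n-t-\tau=L+1\leq e'\leq (n-\tau+j)/2$. This gives $\tau\geq n-2t-j\geq t-j$, which is~(\ref{eq:rounds}). In particular, $\sigma=\frac n3-O(1)$.

Second, we show that
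\begin{equation}\label{eq:left}
e'\leq \frac{19n}{30}+O(1).
\end{equation}
Let $a$ be the number of small rounds with $s\geq 3$, so that $e'\leq e-2\sigma-a$. If $a=\sigma$, then $e'\leq 0.6n+O(1)$. Otherwise, consider the start of the first round with $s=2$. At that time $H$ has maximum degree two and at least $a$ isolated vertices, hence at most $n-a$ edges. It follows that $e'\leq n-a-2(\sigma-a)$. Adding the two bounds on $e'$ gives $2e'\leq e+n-4\sigma$, which implies~(\ref{eq:left}).

Two vertices of degree at least $0.32n$ are incident to at least $0.64n-1$ edges. By~(\ref{eq:left}), the graph $G'$ thus has exactly one vertex $v$ of degree at least $0.32n$. Since $G'$ violates the hypothesis of Lemma~\ref{le:matchings}, we have $\deg_{G'}(v)\geq L+1$.

Third, we show that $v$ is the center in $G$ of every small round. Every center in $G$ has degree at least $L$ when it is chosen, so at most $2e/L\leq 10$ vertices of $G$ ever serve as centers. Let $u$ be the center of a small round, and consider the last round with center $u$, which is small as well. In that round $u$ loses fewer than $n/100$ edges, and afterwards it only loses edges to other centers. Hence $\deg_{G'}(u)\geq L-\frac{n}{100}-9\geq 0.32n$, and so $u=v$.

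Thus $v$ loses at least $2\sigma$ edges in the small rounds. If $j=0$, then $\sigma=\tau=t$ by~(\ref{eq:rounds}), and $\deg_{G'}(v)\leq n-1-2t=L$, a contradiction. If $j\geq1$, then $v$ has degree at most $0.99n$ after the first round. Indeed, either $v$ is the center of that round, or its initial degree is at most that of the center and hence at most $(e+1)/2$. Then $\deg_{G'}(v)\leq 0.99n-2\sigma=\frac n3-\frac n{100}+O(1)<L$, again a contradiction.
\end{proof}

For denser families, we use parts that are vertex-disjoint unions of cherries and edges. Let $C=10^4$.

\begin{lemma}\label{le:middle}
Every $(n,e)$-family ${\cal F}$ with $n\leq e\leq Cn$ satisfies $U({\cal F})\leq \frac n2+\frac{n^2}{4e}+O(n^{2/3})$.
\end{lemma}

\begin{proof}
Define the following numbers, which depend only on $n$ and $e$:
\[
f=\left\lfloor\frac{e-n/2-4C^2n^{2/3}}{2}\right\rfloor,\qquad g=e-2f,\qquad
R=\left\lceil\Big(1-\frac fe\Big)n+Cn^{1/3}+1\right\rceil .
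\]
Note that $R\geq \frac n2$ and $R=\frac n2+\frac{n^2}{4e}+O(n^{2/3})$. We process each $G\in{\cal F}$ separately, in three steps.

{\em Step 1: cutting $G$ into pieces.} Call a vertex {\em heavy} if its degree exceeds $n^{2/3}$, and {\em light} otherwise. There are at most $2Cn^{1/3}$ heavy vertices, and at most $2C^2n^{2/3}$ edges join two of them. For each heavy vertex $v$, pair up the edges from $v$ to light vertices, leaving at most one unpaired. This gives $c_v\geq \frac12\deg(v)-Cn^{1/3}$ cherries centered at $v$. By~(\ref{eq:kotzig}), all but at most $n/2$ of the edges between light vertices can be partitioned into cherries as well. In total at most $n/2+4C^2n^{2/3}$ edges are uncovered, so we have at least $f$ cherries.

Keep exactly $f$ of them, including at least $\lfloor 2fc_v/e\rfloor$ centered at each heavy vertex $v$. This is possible because $2f\leq e$ and $\sum_v c_v\leq e/2$. These $f$ cherries and the other $g$ edges of $G$ are the {\em pieces}, and the {\em type} of a piece says whether it is a cherry or an edge. A piece with exactly one heavy vertex is {\em anchored} at that vertex. The number of pieces anchored at $v$ is at most
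\[
\deg(v)-\lfloor 2fc_v/e\rfloor\leq\Big(1-\frac fe\Big)\deg(v)+Cn^{1/3}+1\leq R .
\]

{\em Step 2: distributing the pieces.} Consider the following sets $X$: for each heavy vertex, the set of pieces anchored at it; for each type, the set of pieces of that type; and the set of all pieces. We partition the pieces into $R$ {\em classes} so that every class contains $\lfloor |X|/R\rfloor$ or $\lceil |X|/R\rceil$ elements of every such $X$.

This is done by the standard rounding of flows, as in~\cite{baranyai}. Form a network with a source, a sink, a node for each heavy vertex, and a node for each type. Each piece gives an arc that ends at its type and starts at its anchor, or at the source if it has no anchor. Add arcs from the source to the heavy vertices, from the types to the sink, and from the sink to the source. The value $1/R$ on the arcs of the pieces extends to a circulation, whose values on the added arcs are the numbers $|X|/R$. By the integrality theorem for flows, every value can be rounded up or down so that the result is still a circulation. The pieces with value $1$ form the first class. For each $X$, the number of remaining elements divided by $R-1$ still lies between $\lfloor |X|/R\rfloor$ and $\lceil |X|/R\rceil$, so the other classes are found by induction.

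Every class has at most $\lceil e/R\rceil\leq 2C$ pieces, and no two of them have the same anchor. The {\em pattern} of a class is the pair formed by its numbers of cherries and of single edges. Write $f=aR+\alpha$ and $g=bR+\beta$ with $0\leq\alpha,\beta<R$. Exactly $\alpha$ classes have $a+1$ cherries, and the others have $a$. Exactly $\beta$ classes have $b+1$ single edges, and the others have $b$. The patterns $(a,b)$ and $(a+1,b+1)$ cannot both occur, so the latter occurs exactly $\max\{0,\alpha+\beta-R\}$ times. Hence the number of classes with each pattern is the same for all $G\in{\cal F}$.

{\em Step 3: separating the pieces.} Two pieces of a class may still intersect. Divide the pieces into {\em groups}: one for each anchor and each type, and one for each type among the pieces with no heavy vertex. Edges between heavy vertices are in no group. Regard each class as a set of positions, each occupied by one piece. Independently for each group, permute its pieces uniformly at random among their positions. This preserves all the properties obtained in Step~2.

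Fix a nonempty group $A$. There are at most $2C|A|$ ordered pairs $(i,j)$ of distinct positions in a common class such that $i$ is a position of $A$. Fix such a pair and condition on the piece $y$ in position $j$. The piece in position $i$ is then uniformly distributed on $A\setminus\{y\}$, a set with at least $|A|/2$ elements.
\begin{itemize}
\item If the pieces of $A$ are anchored at $v$, then each light vertex $w$ lies in at most one of them, namely the one containing the edge $vw$. So at most three of them share a light vertex with $y$.
\item If the pieces of $A$ have no heavy vertex, then at most $3n^{2/3}$ of them share a light vertex with $y$.
\end{itemize}
The expected number of these pairs $(i,j)$ whose pieces share a light vertex is thus at most $12C$ in the first case and at most $12Cn^{2/3}$ in the second. There are $O(n^{1/3})$ groups of the first kind and at most two of the second.

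Call a class {\em bad} if two of its pieces share a light vertex or if it contains an edge between heavy vertices. We have shown that some choice of the permutations leaves at most $B$ bad classes, where $B=O(n^{2/3})$ is an integer that does not depend on $G$. In every other class the pieces are vertex-disjoint, so the pattern determines the class up to isomorphism.

Finally, consider each of the at most four patterns, and let $N$ be the number of classes that have it. In every $G\in{\cal F}$, select $\min\{B,N\}$ of these classes, including all the bad ones, and break them into single edges. The result is a $U$-decomposition of ${\cal F}$ with at most $R+O(n^{2/3})$ parts.
\end{proof}

The remaining families are thinned out by repeatedly deleting a subgraph that all members must contain. This method is due to Chung et al.~\cite{ceguy,ceg81,ceg84}; see also~\cite{ce} for such unavoidable subgraphs. We include a proof of the version we need.

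\begin{lemma}\label{le:dense}
Every $(n,e)$-family ${\cal F}$ with $e>Cn$ satisfies $U({\cal F})\leq 0.6n$.
\end{lemma}

\begin{proof}
Let $\varepsilon=10^{-8}$ and $h=2\cdot 10^{10}$. In this proof $e$ denotes the current number of edges.

While $e\geq\varepsilon n^2$, we delete from each member $m_0=\lfloor \varepsilon n/(4h)\rfloor$ vertex-disjoint copies of $K_{h,h}$, as one part. The copies can be found greedily. Indeed, the vertices of fewer than $m_0$ copies meet at most $\varepsilon n^2/2$ edges, while an $n$-vertex graph without $K_{h,h}$ has only $O(n^{2-1/h})$ edges by the theorem of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{kst}. This phase uses at most $n^2/(2m_0h^2)\leq 4n/(\varepsilon h)=0.02n$ parts.

Next, while $x=e/n$ satisfies $C<x<\varepsilon n$, we set $m=\lfloor x/4\rfloor$ and $d=\lfloor\min\{x,\sqrt{n/x}\}\rfloor$. We delete from each member $m$ vertex-disjoint copies of $K_{1,d}$, as one part. To see that they exist, suppose that a largest set of vertex-disjoint copies has fewer than $m$ stars, and let $W$ be the set of vertices that they cover.
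\begin{itemize}
\item The graph outside $W$ has maximum degree less than $d$, so it has at most $dn/2\leq e/2$ edges.
\item We have $|W|\leq 2md\leq \sqrt e/2$, so at most $e/8$ edges lie inside $W$.
\item In each star, at most one vertex has $2d$ or more neighbors outside $W$, since otherwise the star could be replaced by two. So at most $m(n+2d^2)\leq e/4+n/2$ edges leave $W$.
\end{itemize}
Together these give $e\leq 7e/8+n/2$, which is false.

Each such part has $md\geq\frac1{16}\min\{x^2,\sqrt{nx}\}$ edges. Hence at most $32n(1/y+\sqrt{y/n})$ parts are deleted while $y\leq x<2y$. Summing over the values $y=C,2C,4C,\dots$ below $\varepsilon n$ shows that this phase uses at most $32n(2/C+4\sqrt\varepsilon)<0.02n$ parts.

No deletion removes more than half of the current edges, so we end with $Cn/2\leq e\leq Cn$. By Lemma~\ref{le:middle}, the total number of parts is at most $0.04n+\frac n2+\frac{n}{2C}+O(n^{2/3})\leq 0.6n$.
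\end{proof}

We can now combine the lemmata. By Lemmata~\ref{le:middle} and~\ref{le:dense}, an $(n,e)$-family needs at most $\frac{19n}{28}+O(n^{2/3})<r_3$ parts if $e\geq1.4n$, and at most $\frac{21n}{32}+O(n^{2/3})<r_2$ parts if $e\geq 1.6n$. Lemmata~\ref{le:sparse-many} and~\ref{le:sparse-two} cover the smaller values of $e$. Thus $U_k(n)\leq r_3$ for all $k$, and $U_2(n)\leq r_2$. As $U_k(n)\geq U_3(n)$ for $k\geq 3$, Lemma~\ref{le:lower} gives the matching lower bounds, and Theorem~\ref{th:main} follows.

\section{Conclusions}\label{se:conclusions}

We have determined $U_k(n)$ for every $k\geq 2$ and every sufficiently large $n$. The maximum is always attained by a family of graphs with $n-1$ edges that contains a star, and it stops growing at $k=3$.

Small values of $n$ remain open. Our threshold $n_0$ is enormous, mainly because of the first phase of Lemma~\ref{le:dense}, and we have not tried to optimize it. Does $U_2(n)=\lfloor(2n-1)/3\rfloor$ hold for every $n$?

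One may also prescribe the number of edges. For fixed $x\geq 1$, Lemma~\ref{le:middle} (whose proof works for any constant $C$) bounds the number of parts for graphs with $\lfloor xn\rfloor$ edges by $(\frac12+\frac1{4x}+o(1))n$. It would be interesting to find the best possible coefficient as a function of $x$, both for pairs and for arbitrary families.

\end{document}
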